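\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Om}{\Omega}
\newcommand{\dr}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{The Neumann Laplacian with an arbitrary positive magnetic field in dimension 2: reduction to a Hill equation on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann eigenvalues of $(i\nabla+B\A)^2$ on a smooth bounded planar domain as $B\to\infty$, assuming only that the magnetic field is smooth and positive. We determine each eigenvalue, with the optimal error $O(1)$, from an explicit Schr\"odinger operator on the boundary. This proves the two-term formula conjectured by Raymond for degenerate minima, with remainder $o(B^{1/2})$, and shows that no better remainder holds in general. Modulo $O(B^{-\infty})$, the boundary eigenvalues are given by a Hill equation. We deduce complete expansions for wells of any finite order, counterexamples to strong diamagnetism on every simply connected domain, and an estimate of the third critical field.
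\end{abstract}

\section{Introduction and statement of main results}

Throughout, $\Om\subset\R^2$ is a bounded connected open set with smooth boundary, $\A\in C^\infty(\overline\Om,\R^2)$, and $\beta=\nabla\times\A$ is positive on $\overline\Om$. The quadratic form
\[
q_B(u)=\int_\Om|(i\nabla+B\A)u|^2dx
\]
has eigenvalues $\la_n(B)$ on $H^1(\Om)$ and $\la_n^D(B)$ on $H^1_0(\Om)$. We also write $\la_n(\cdot)$ for the $n$-th min-max value of any operator or form. The index $n\ge1$ is fixed and $B\to+\infty$. We set
\[
b=\min_{\overline\Om}\beta,\qquad b'=\min_{\dr\Om}\beta,\qquad \cM=\{x\in\dr\Om:\beta(x)=b'\}.
\]
The boundary is parametrized by arclength $s$, with $\Om$ on its left. We denote by $\kappa$ its curvature, by $\n$ the inward normal, and by $A_\parallel$ the tangential component of $\A$. As usual, $D_s=-i\dr_s$.

\paragraph{The de Gennes model}~\\
Let $\mu(\xi)$ be the lowest Neumann eigenvalue of $\mathfrak h_\xi=-\dr_\tau^2+(\tau+\xi)^2$ on $\R_+$. We use the following facts \cite{DH,BS,FH10}. The function $\mu$ is smooth, tends to $1$ at $-\infty$, and tends to $+\infty$ at $+\infty$. Its minimum $\Theta_0\in(0,1)$ is attained only at $\xi_0=-\sqrt{\Theta_0}$. The positive normalized ground state $u_0$ of $\mathfrak h_{\xi_0}$ is a Schwartz function, and the inverse of $\mathfrak h_{\xi_0}-\Theta_0$ on $u_0^\perp$ preserves the Schwartz class. With $C_1=u_0(0)^2/3$,
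\begin{equation}\label{moments}
\int_0^\infty(\tau+\xi_0)u_0^2=0,\quad \int_0^\infty(\tau+\xi_0)^3u_0^2=\frac{C_1}2,\quad \nu:=\frac{\mu''(\xi_0)}2=3C_1\sqrt{\Theta_0}.
\end{equation}
On $\dr\Om$ we consider the magnetic curvature $\tilde\kappa$ of \cite{R09} and a related potential $U$:
\[
\tilde\kappa=C_1\kappa+\Big(\Theta_0\xi_0-\frac{C_1}2\Big)\frac{\dr_\n\beta}{\beta},\qquad U=\beta^{1/2}\tilde\kappa .
\]
For $x\in\cM$ we put $\omega(x)=\big(\tfrac12\nu\Theta_0\,\dr_s^2\beta(x)\big)^{1/2}$. Our starting point is the following result.

\begin{theo}[Raymond \cite{R09}]\label{known}
If $\Theta_0b'<b$, $\cM=\{x_0\}$ and $\dr_s^2\beta(x_0)>0$, then
\[
\la_1(B)=\Theta_0b'B+(\omega(x_0)-U(x_0))B^{1/2}+O(B^{2/5}).
\]
\end{theo}

\begin{rem}
For a general positive field, the leading term $\min(b,\Theta_0b')B$ was found in \cite{LP,HM}. Under the hypotheses of Theorem \ref{known}, Raymond later obtained complete expansions of all the $\la_n(B)$ \cite{R13}; see \cite{BHR16} for WKB constructions. For a constant field, complete expansions at a non-degenerate maximum of $\kappa$ are proved in \cite{FH06}, and effective pseudodifferential operators on the boundary are derived in \cite{BHR22,FLRV}. Fields that are constant on the boundary are studied in \cite{Ar} under non-degeneracy conditions, and radial fields on the disc in \cite{FS}. For interior wells, see \cite{HM,HK}.

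In \cite[Remark 1.8(2)]{R09} it is conjectured that Theorem \ref{known} persists without non-degeneracy, the second coefficient being $\min_\cM(\omega-U)$. We know of no earlier result that gives the second term for an arbitrary set $\cM$.
\end{rem}

\paragraph{Estimates for an arbitrary positive field}~\\
We introduce the Schr\"odinger operator
\[
S_B=-\nu\,\dr_s^2+\Theta_0B\beta-B^{1/2}U\qquad\text{on }L^2(\dr\Om).
\]

\begin{theo}\label{main}
For every smooth positive field and every $n\geq1$,
\[
\la_n(B)=\min\{bB,\ \la_n(S_B)\}+O(1).
\]
\end{theo}

Let $\Theta^{(n)}$ be the infimum of $\max_{i\le n}\big[(2j_i-1)\omega(x_i)-U(x_i)\big]$ over all choices of $n$ distinct pairs $(x_i,j_i)\in\cM\times\{1,2,\dots\}$. In particular, $\Theta^{(1)}=\min_\cM(\omega-U)$.

\begin{theo}\label{twoterm}
For every smooth positive field and every $n\geq1$,
\[
\la_n(B)=\min\{bB,\ \Theta_0b'B+\Theta^{(n)}B^{1/2}\}+o(B^{1/2}).
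\]
\end{theo}

\begin{prop}\label{sharp}
\begin{enumerate}
\item Let $r(B)\to0$. On every $\Om$ there is a field with $\Theta_0b'<b$, for which $\cM$ is a single point, such that for large $B$
\[
\la_1(B)\le\Theta_0b'B+\Theta^{(1)}B^{1/2}-r(B)B^{1/2}.
\]
\item Suppose that $\Theta_0b'<b$, $\cM=\{x_0\}$ and $\dr_s\tilde\kappa(x_0)\ne0$, and that $\beta|_{\dr\Om}-b'$ vanishes at $x_0$ to order exactly $2k\ge6$. Then, for some $c>0$,
\[
\la_1(B)=\Theta_0b'B+\Theta^{(1)}B^{1/2}-(c+o(1))B^{\frac{k-1}{2k-1}}.
\]
\end{enumerate}
\end{prop}

\begin{rem}
\begin{enumerate}
\item The conjectured coefficient is therefore correct. The remainder $O(B^{2/5})$, however, already fails for a well of order $8$.
\item If $\beta=b'$ on $\dr\Om$ and $\Theta_0b'<b$, Theorem \ref{main} and test functions of width $B^{-1/8}$ give $\la_n(B)=\Theta_0b'B-B^{1/2}\max U+O(B^{1/4})$. This includes the lower bound left open in \cite[Remark 1.10]{R09}.
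\item The error $O(1)$ in Theorem \ref{main} is optimal. It contains an oscillating term, as is known for the disc \cite{FS}; see Theorem \ref{complete}(2).
\end{enumerate}
\end{rem}

\paragraph{Estimates at any order}~\\
Let $h=B^{-1/2}$. Section \ref{formal} and Section \ref{hill} construct two smooth real functions $m(s,\eps,h)=O(|\eps|+h)$ and $R(s,\eps,h)=O(\eps^2+h^2)$. Their Taylor coefficients at $\eps=h=0$ are computed recursively from the jets of $\kappa$ and $\beta$ along $\dr\Om$. For $\la\in\R$ we evaluate them at
\begin{equation}\label{eps}
\eps=\eps(s)=\Theta_0-\frac{\la}{B\beta(s)}
\end{equation}
and define the Hill operator
\[
G_B(\la)=\nu\big(D_s-BA_\parallel-(B\beta)^{1/2}(\xi_0+m)\big)^2+\Theta_0B\beta-B^{1/2}U+BR .
\]

\begin{theo}\label{allorders}
For large $B$, the equation $\la_n(G_B(\la))=\la$ has exactly one solution $\Lambda_n(B)$ within distance $B^{1/2}$ of $\la_n(S_B)$, and $\Lambda_n(B)=\la_n(S_B)+O(1)$. Up to $O(B^{-\infty})$, $\la_n(B)$ is the $n$-th smallest of the numbers
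\[
\Lambda_1(B),\dots,\Lambda_n(B),\ \la_1^D(B),\dots,\la^D_n(B).
\]
In particular, $\la_n(B)=\Lambda_n(B)+O(B^{-\infty})$ when $\Theta_0b'<b$.
\end{theo}

\begin{theo}\label{complete}
Assume $\Theta_0b'<b$.
\begin{enumerate}
\item Suppose that all zeros of $\beta|_{\dr\Om}-b'$ have finite order, or that $\beta|_{\dr\Om}$ is constant and all maxima of $\tilde\kappa$ have finite order. Then there are an integer $q\geq1$ and real numbers $c_{n,j}$ such that
\[
\la_n(B)\sim\Theta_0b'B+\Theta^{(n)}B^{1/2}+\sum_{j\ge1}c_{n,j}B^{\frac12-\frac{j}{2q}}.
\]
\item Suppose that $\dr\Om$ is connected and that $\beta$ and $\tilde\kappa$ are constant on it. Then there are $V\in C^\infty(\dr\Om,\R)$ and $\theta_0\in\R$, depending only on $\Om$ and on the jet of $\beta$ along $\dr\Om$, such that
\[
\la_n(B)=\Theta_0b'B-UB^{1/2}+e_n\Big(B\!\int_\Om\beta+\xi_0|\dr\Om|(b'B)^{1/2}+\theta_0\Big)+O(B^{-1/2}).
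\]
Here $e_n(\theta)$ is the $n$-th eigenvalue of $\nu(D_s-\theta/|\dr\Om|)^2+V$.
\end{enumerate}
\end{theo}

\begin{cor}\label{nodia}
On every smooth bounded simply connected domain there is a smooth positive field for which $\la_1(B)$ is not monotone on any half-line $[B_0,\infty)$.
\end{cor}

\begin{rem}
For real-analytic data with connected boundary, the two cases of Theorem \ref{complete} are exhaustive. The first extends the expansions of \cite{R13,FH06}. The second and Corollary \ref{nodia} extend the results of \cite{FS} on the disc. We do not treat vanishing fields, exponentially small effects, or uniformity in $n$.
\end{rem}

\paragraph{Organization of the paper}~\\
Section \ref{layer} isolates a boundary layer, in coordinates where the field is constant. Section \ref{formal} eliminates the normal variable by the Feshbach--Grushin method, which was applied to the constant field in \cite{FH06}. It then lowers the resulting operator to second order by a formal Weierstrass division. Section \ref{compare} justifies this computation, and Section \ref{hill} proves Theorems \ref{main} and \ref{allorders}. The explicit expansions are derived in Section \ref{explicit}, and the third critical field is estimated in Section \ref{GL}.

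\section{Reduction to a boundary layer}\label{layer}

From now on,
\[
h=B^{-1/2},\qquad \rho=h^{1/4},\qquad T=h^{-1/8},\qquad v=\beta|_{\dr\Om}-b' .
\]
The constants $c,C>0$ do not depend on $h$, which is small.

\subsection{Study of the Dirichlet problem}
We recall the classical inequality
\begin{equation}\label{bulk}
q_B(u)\ge B\int_\Om\beta|u|^2dx,\qquad u\in H^1_0(\Om).
\end{equation}

\begin{lem}\label{interior}
We have $\la_n^D(B)\ge bB$. If $b<b'$, then $\la_n^D(B)\le bB+C$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{bulk}. If $b<b'$, place the origin at an interior minimum, so that $\beta=b+O(|x|^2)$. Solve $\Delta\phi=\beta$ near $0$ and subtract a harmonic polynomial to get $\phi=b|x|^2/4+O(|x|^3)$. In the local gauge $\A=(-\dr_2\phi,\dr_1\phi)$, with $z=x_1+ix_2$, functions supported near $0$ satisfy
\[
q_B(u)=4\|e^{-B\phi}\dr_{\bar z}(e^{B\phi}u)\|^2+B\int\beta|u|^2 .
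\]
Take $u=\chi e^{-B\phi}p(B^{1/2}z)$, where $\chi$ is a fixed cutoff and $p$ is a polynomial of degree less than $n$. The first term is $O(e^{-cB})\|u\|^2$, and $\int|x|^2|u|^2\le CB^{-1}\|u\|^2$. The min-max principle gives the result.
\end{proof}

\subsection{Boundary coordinates adapted to the field}
In dimension two, $q_B$ is invariant under conformal changes of metric. We use the metric $\beta\,dx^2$, whose area form is the magnetic $2$-form. Let $t$ be the distance to $\dr\Om$ in this metric, and let $y$ be the boundary arclength, so that $dy=\beta^{1/2}ds$. Near $\dr\Om$ the metric is $dt^2+a^2dy^2$. We put $w=\beta(y,0)/\beta(y,t)$. Then
\begin{equation}\label{jets}
\begin{aligned}
a&=1-\kappa_g(y)t+O(t^2),&\quad \kappa_g&=\beta^{-1/2}\Big(\kappa-\frac{\dr_\n\beta}{2\beta}\Big),\\
w&=1+w_1(y)t+O(t^2),& w_1&=-\beta^{-3/2}\dr_\n\beta ,
\end{aligned}
\end{equation}
by the usual formula for the geodesic curvature of a conformal metric. After a change of gauge in the collar, the potential is the $1$-form $\big(A_0(y)-\int_0^ta\,dt'\big)dy$, where $A_0\,dy=A_\parallel ds$.

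Let $\delta=hT$ and $\Sigma=\{t<\delta\}$. Let $\la_n^\Sigma(B)$ be the eigenvalues of $q_B$ on $\Sigma$, with the Dirichlet condition on $t=\delta$ only. We rescale by $t=h\tau$ and set
\[
P=hD_y-h^{-1}A_0(y)-\xi_0,\qquad \alpha=\xi_0+\int_0^\tau a(y,h\tau')\,d\tau' .
\]
With $\eps$ as in \eqref{eps}, we get $q_B(u)-\la\|u\|_{L^2(\Sigma)}^2=h^{-1}Q_\la(u)$, where
\[
Q_\la(u)=\int_{\dr\Om\times(0,T)}\Big(a|\dr_\tau u|^2+a^{-1}|(P+\alpha)u|^2-(\Theta_0-\eps)aw|u|^2\Big)dy\,d\tau .
\]
Here $a$ and $w$ are evaluated at $(y,h\tau)$. We regard $Q_\la$ as a form in $L^2(dy\,d\tau)$. Its operator is
\[
\cL=-\dr_\tau a\,\dr_\tau+(P+\alpha)a^{-1}(P+\alpha)-(\Theta_0-\eps)aw,
\]
with $\dr_\tau u=0$ at $\tau=0$ and $u=0$ at $\tau=T$. Since $\|u\|^2_{L^2(\Sigma)}$ is comparable to $h\|u\|^2_{L^2(dy\,d\tau)}$, the min-max principle gives
\begin{equation}\label{transfer}
|\la_n^\Sigma(B)-\la|\le CB\,|\la_n(Q_\la)| .
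\end{equation}

\subsection{Decoupling}
\begin{prop}\label{decouple}
Assume that $\limsup\la_n^\Sigma(B)/B<b'$. Let $\hat\la_n$ be the $n$-th eigenvalue of the direct sum of the problem on $\Sigma$ and the Dirichlet problem on $\Om$. Then $\la_n(B)=\hat\la_n+O(h^\infty)$.
\end{prop}
\begin{proof}
Let $u$ be a normalized Neumann or Dirichlet eigenfunction on $\Om$, with eigenvalue $\la\le(b'-c)B$. Let $\zeta$ be a real cutoff supported in $\{t\le3\delta\}$, with $\zeta u\in H^1_0(\Om)$. The identity $q_B(\zeta u)=\la\|\zeta u\|^2+\||\nabla\zeta|u\|^2$ and \eqref{bulk} give
\[
cB\|\zeta u\|^2\le\||\nabla\zeta|u\|^2 .
\]
We apply this to $N$ nested cutoffs depending on $t/\delta$, each equal to $1$ on the support of the preceding one. Each step gains a factor $C(B\delta^2)^{-1}=CT^{-2}$. Hence $u=O(h^\infty)$ in $L^2(\{\delta/2\le t\le2\delta\})$. In the Dirichlet case, the same holds in $L^2(\{t\le2\delta\})$.

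For the upper bound, let $(u_1,u_2)$ run over the span of the first $n$ eigenvectors of the direct sum. Take $\zeta^2+\tilde\zeta^2=1$ with $\zeta=0$ for $t\le\delta$ and $\zeta=1$ for $t\geq2\delta$. The functions $u_1$ and $\zeta u_2$ have disjoint supports. By the IMS formula, $q_B(\zeta u_2)\le q_B(u_2)+O(h^\infty)\|u_2\|^2$. Also $\|\zeta u_2\|=(1+O(h^\infty))\|u_2\|$. Testing with $u_1+\zeta u_2$ gives $\la_n(B)\le\hat\la_n+O(h^\infty)$.

The decay estimate now applies to the first $n$ Neumann eigenfunctions. Take $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $t\le\delta/2$ and $\chi_1=0$ for $t\ge\delta$. On their span, the isometry $u\mapsto(\chi_1u,\chi_2u)$ changes the form by $O(h^\infty)\|u\|^2$. This gives the lower bound.
\end{proof}

\section{The model on the boundary: formal computation}\label{formal}

\subsection{A weighted calculus}
In this section $\beta$ means $\beta(y,0)$. The operators $P$, $\eps$ and $f\in C^\infty(\dr\Om)$ satisfy
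\[
[P,f]=-ih\,\dr_yf,\qquad [P,\eps]=-ih(\Theta_0-\eps)\,\dr_y\beta/\beta .
\]
These rules do not involve $\la$. They define an algebra $\cD$ of formal series $\sum f_{jlk}(y)h^j\eps^lP^k$, with an adjoint for which $h$, $\eps$ and $P$ are symmetric.

We give $h^j\eps^lP^k$ the weight $4j+2l+k$, and we denote by $\cD^r$ the series whose terms all have weight at least $r$. Both commutators above lie in $\cD^4$, so
\[
\cD^r\cD^{r'}\subset\cD^{r+r'},\qquad[\cD^r,\cD^{r'}]\subset\cD^{r+r'+1}.
\]
In particular, the terms of weight $r$ in a symmetric element of $\cD^r$ have real coefficients.

\subsection{Elimination of the normal variable}
Expand the coefficients of $\cL$ in powers of $h$. By \eqref{jets}, $\cL=\cL_0+\cL'$ with $\cL_0=\mathfrak h_{\xi_0}-\Theta_0$ and
\[
\cL'=2(\tau+\xi_0)P+P^2+\eps+h\mathfrak l+(\text{terms of weight}\ge5),
\]
\[
\mathfrak l=\kappa_g\big(\dr_\tau\tau\dr_\tau+\tau(\tau+\xi_0)^2-\tau^2(\tau+\xi_0)+\Theta_0\tau\big)-\Theta_0w_1\tau .
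\]
An integration by parts gives
\[
\int\tau u_0'^2=\tfrac32C_1+\int\tau\big(\Theta_0-(\tau+\xi_0)^2\big)u_0^2 .
\]
Moreover $2\tau(\tau+\xi_0)^2-\tau^2(\tau+\xi_0)=(\tau+\xi_0)^3-\xi_0^2(\tau+\xi_0)$. Therefore \eqref{moments} and \eqref{jets} yield
\begin{equation}\label{firstorder}
\langle\mathfrak lu_0,u_0\rangle_\tau=-C_1\kappa_g+\Theta_0\xi_0w_1=-U/\beta ,
\end{equation}
where $\langle\cdot,\cdot\rangle_\tau$ is the scalar product of $L^2(\R_+)$.

Let $\Pi$ be the projection on $u_0$ in the variable $\tau$, and let $\Pi^\perp=1-\Pi$. Let $\cL_0^{-1}$ be the inverse of $\cL_0$ on $u_0^\perp$, extended by $\cL_0^{-1}u_0=0$. We define
\[
J=\sum_{j\ge0}(-\cL_0^{-1}\cL')^ju_0,\qquad F=\langle\cL'J,u_0\rangle_\tau\in\cD .
\]
In each weight, $J$ is a finite sum of monomials of $\cD$ multiplied by Schwartz functions of $\tau$ that satisfy the Neumann condition. Since $\cL_0J=-\Pi^\perp\cL'J$, we have
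\begin{equation}\label{intertwine}
\cL J=u_0F,\qquad\langle J,u_0\rangle_\tau=1 .
\end{equation}
Thus $F=J^*\cL J$ is symmetric.

We need $F$ up to weight $4$. The terms containing only $P$ have constant real coefficients. The coefficient of $P$ vanishes by \eqref{moments}. The coefficient of $P^2$ is $\mu''(\xi_0)/2=\nu$, by second-order perturbation theory for $\mathfrak h_\xi$. In a product containing $\cL_0^{-1}$, the term $\eps$ of $\cL'$ cannot be the first or last factor, because $\cL_0^{-1}u_0=0$. Together with \eqref{firstorder}, this gives real constants $\gamma_1,\gamma_2,\gamma_3$ such that
\begin{equation}\label{F}
F=\nu P^2+\eps+\gamma_1P^3+\gamma_2P^4+\gamma_3P\eps P-hU/\beta\pmod{\cD^5}.
\end{equation}

\subsection{Reduction to second order}
\begin{prop}\label{normalform}
There are $K\in1+\cD^1$ and real formal series $m$, $W_2$ in $(\eps,h)$, with coefficients in $C^\infty(\dr\Om)$, such that
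\[
K^*FK=\nu(P-m)^2+W,\qquad W=\eps-hU/\beta+W_2 .
\]
The series $m$ has no constant term, and $W_2$ contains only monomials $h^j\eps^l$ with $j+l\ge2$.
\end{prop}
\begin{proof}
Suppose that $K^*FK=\nu(P-m)^2+W+Z$ with $Z=Z^*\in\cD^r$ and $r\ge3$. By \eqref{F}, this holds for $r=3$ with $K=1$ and $m=W_2=0$. The part of weight $r$ of $Z$ is a real polynomial in $P$. Euclidean division gives
\[
Z=Y(\nu P^2+\eps)+m_rP+W_r\pmod{\cD^{r+1}} .
\]
Here $Y$, $m_r$, $W_r$ have real coefficients and weights $r-2$, $r-1$, $r$, and the last two do not contain $P$. We replace
\[
K\text{ by }K(1-Y/2),\qquad m\text{ by }m-m_r/(2\nu),\qquad W\text{ by }W+W_r .
\]
The new remainder is symmetric. It lies in $\cD^{r+1}$, because commutators raise the weight and $2r-2\ge r+1$. The process converges in $\cD$.

A monomial $h^j\eps^l$ of weight at least $5$ has $j+l\ge2$, so only the steps $r=3,4$ need inspection. For $r=3$ we have $Y=\gamma_1P/\nu$ and $W_3=0$, and the new $m$ is $\gamma_1\eps/(2\nu^2)$. Both $K^*FK$ and $\nu(P-m)^2$ then contain the term $-\frac{\gamma_1}{2\nu}(P\eps+\eps P)$, which cancels exactly. The new $Z$ is thus a linear combination of $P^4$, $\eps P^2$ and $\eps^2$ modulo $\cD^5$. Hence $W_4$ is a multiple of $\eps^2$.
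\end{proof}

By Borel's lemma, there are smooth real functions of $(y,\eps,h)\in\dr\Om\times\R\times[0,1]$ with these Taylor series at $\eps=h=0$. We still call them $m$ and $W_2$. After multiplying them by a cutoff in $\eps$ with small support, we have
\begin{equation}\label{borel}
|m|\le C(|\eps|+h),\qquad|W_2|\le C(\eps^2+h^2),\qquad|W_2|\le\tfrac14|\eps|+Ch^2 .
\end{equation}
Substituting \eqref{eps}, we obtain the model form
\[
H_\la(\psi)=\int_{\dr\Om}\big(\nu|(P-m)\psi|^2+W|\psi|^2\big)dy\qquad\text{in }L^2(dy).
\]

\section{Tangential estimates and comparison with the model}\label{compare}

We fix $M>0$ and work uniformly in the window
\begin{equation}\label{window}
|\la-\Theta_0b'B|\le MB^{1/2}.
\end{equation}
There $\beta\eps=\Theta_0v+O(h)$, so that $\eps\ge|\eps|-Ch$. Functions on $\dr\Om\times(0,T)$ are extended by zero to $\tau>T$.

\subsection{A rough lower bound}
\begin{lem}\label{coercive}
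On the respective form domains,
\begin{align*}
Q_\la(u)&\ge c\rho\|Pu\|^2+c\|\Pi^\perp u\|^2+\int|\eps||u|^2-C\rho^3\|u\|^2,\\
H_\la(\psi)&\ge c\|P\psi\|^2+\tfrac12\int|\eps||\psi|^2-Ch\|\psi\|^2 .
\end{align*}
\end{lem}
\begin{proof}
Let $Q^0(u)=\|\dr_\tau u\|^2+\|(P+\tau+\xi_0)u\|^2-\Theta_0\|u\|^2$. The functions $a-1$, $w-1$ and $\alpha-\tau-\xi_0$ are $O(hT^2)=O(\rho^3)$. Hence
\[
Q_\la(u)\ge(1-C\rho^3)Q^0(u)+\int|\eps||u|^2-C\rho^3\|u\|^2 .
\]
Expand $u$ in an orthonormal basis of eigenfunctions of $P$. For the eigenvalue $\sigma$, $Q^0$ becomes the form of $\mathfrak h_{\xi_0+\sigma}-\Theta_0$, evaluated on a function $f$ supported in $[0,T]$. This form is at least $c\min(\sigma^2,1)\|f\|^2$ by the properties of $\mu$. It is at least $c\sigma^2\|f\|^2$ when $|\sigma|\ge4T$, because of the support of $f$. In all cases it is therefore at least $cT^{-2}\sigma^2\|f\|^2=c\rho\sigma^2\|f\|^2$.

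It is also at least $c\|\Pi^\perp f\|^2$. This is clear for $|\sigma|\geq1$. For $|\sigma|\le1$, let $\Pi_\sigma$ be the ground state projection of $\mathfrak h_{\xi_0+\sigma}$. The spectral gap gives the lower bound $c\sigma^2\|f\|^2+c\|f-\Pi_\sigma f\|^2$, and $\|\Pi_\sigma-\Pi\|\le C|\sigma|$. The first inequality follows.

For the second, \eqref{borel} gives $W\ge\frac34|\eps|-Ch$ and $m^2\le C(|\eps|+h)$. It suffices to use $\|(P-m)\psi\|^2\ge\frac\eta2\|P\psi\|^2-\eta\|m\psi\|^2$ with $\eta>0$ small.
\end{proof}

\subsection{Tangential estimates}
We say that a family of smooth functions $u$ is \emph{concentrated} if, for all $k\geq0$,
\[
\|P^ku\|\le C_k\rho^k\|u\|,\qquad\|\eps^ku\|\le C_k\rho^{2k}\|u\| .
\]

\begin{lem}\label{concentrated}
The eigenfunctions of $Q_\la$ or $H_\la$ with non-positive eigenvalue are concentrated. So are the linear combinations of $n$ orthonormal such eigenfunctions.
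\end{lem}
\begin{proof}
Let $Q$ be either form and let $u$ be such an eigenfunction, with $\|u\|=1$. It is smooth up to the boundary by elliptic regularity. We can write
\[
Q(f,g)=\sum\langle c_{ij}X_if,X_jg\rangle ,
\]
where the $X_i$ are $1,\dr_\tau,P+\tau+\xi_0$ for $Q_\la$, and $1,P$ for $H_\la$. The $X_i$ commute with $P$. The functions $c_{ij}$ and all their $y$-derivatives are uniformly bounded. The norm $\|f\|_*^2=\sum\|X_if\|^2$ satisfies $\|f\|_*^2\le C(Q(f)+C\|f\|^2)$.

The operator $P$ preserves the boundary conditions, and $Q(u,P^{2k}u)\le0$ by the eigenvalue equation. Leibniz's formula therefore gives
\[
Q(P^ku)\le C\sum_{j<k}h^{k-j}\|P^ju\|_*\|P^ku\|_* .
\]
Assume that $\|P^ku\|\le C\rho^k$ and that $\|P^ju\|_*\le C\rho^j$ for $j<k$; this is true for $k=0$. Then $Q(P^ku)\le C\rho^{k+3}\|P^ku\|_*$. It follows that $\|P^ku\|_*\le C\rho^k$, and then that $Q(P^ku)\le C\rho^{2k+3}$. Lemma \ref{coercive} gives $\rho\|P^{k+1}u\|^2\le C\rho^{2k+3}$, which closes the induction.

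Next, let $\phi=\eta\rho^{-3}(\eps-\rho^2)_+$ with $\eta>0$ small. Then $h|\dr_y\phi|\le C\eta\rho$. Agmon's identity and Lemma \ref{coercive} give
\[
\int\big(\tfrac12|\eps|-C\rho^3\big)e^{2\phi}|u|^2\le Q(e^\phi u)\le C\eta^2\rho^2\int_{\eps>\rho^2}e^{2\phi}|u|^2 .
\]
Hence $\|e^\phi u\|\le C$. Since $|\eps|^ke^{-\phi}\le C_k\rho^{2k}$, the second estimate follows. The assertion on linear combinations follows from the triangle inequality.
\end{proof}

\begin{cor}\label{weights}
If $\psi\in C^\infty(\dr\Om)$ is concentrated and $Z\in\cD^r$ is a finite sum, then $\|Z\psi\|\le C\rho^r\|\psi\|$. If $Z\in1+\cD^1$ is a finite sum, then $Z\psi$ is concentrated and $\|Z\psi\|=(1+O(\rho))\|\psi\|$.
\end{cor}
\begin{proof}
The operator $Z^*Z$ is a finite sum in $\cD^{2r}$, and
\[
|\langle fh^j\eps^lP^k\psi,\psi\rangle|\le Ch^j\|P^k\psi\|\,\|\eps^l\psi\|\le C\rho^{4j+2l+k}\|\psi\|^2 .
\]
For the second claim, apply the first to $Z-1$, $P^kZ$ and $\eps^kZ$.
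\end{proof}

\subsection{Upper and lower bounds}
\begin{prop}\label{comparison}
If $\la$ satisfies \eqref{window} and $\la_n(H_\la)=0$, then $\la_n^\Sigma(B)=\la+O(h^\infty)$.
\end{prop}
\begin{proof}
By \eqref{transfer}, it suffices to prove that $\la_n(Q_\la)=O(h^\infty)$. Fix a large $N$. Let $J_N$, $F_N$, $K_N$, $K_N'$ be the truncations of $J$, $F$, $K$, $K^{-1}$ to weights less than $N$. Put $\tilde J=\chi(\tau/T)J_N$, where $\chi=1$ near $0$ and $\chi=0$ on $[1/2,\infty)$.

Let $\psi$ be concentrated. Then $\tilde J\psi$ is in the domain of $\cL$. The coefficients of $\cL$ differ from their Taylor polynomials by $h^N$ times functions of polynomial growth in $\tau$. The profiles in $J_N$ are Schwartz functions, so the cutoff produces errors $O(h^\infty)$. Thus \eqref{intertwine} and Corollary \ref{weights} give
\begin{equation}\label{quasi}
\begin{gathered}
\|\cL\tilde J\psi-u_0F_N\psi\|+\|\Pi\tilde J\psi-u_0\psi\|\le C\rho^N\|\psi\|,\\
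\|\tilde J\psi-u_0\psi\|\le C\rho\|\psi\| .
\end{gathered}
\end{equation}
In particular, $Q_\la(\tilde J\psi)=\langle F_N\psi,\psi\rangle+O(\rho^N)\|\psi\|^2$.

The functions $m$ and $W$ differ from their Taylor polynomials of degree $N$ by $O(|\eps|^N+h^N)$. Proposition \ref{normalform} and Corollary \ref{weights} then give
\begin{align}
Q_\la(\tilde JK_N\psi)&=H_\la(\psi)+O(\rho^N)\|\psi\|^2,\label{up}\\
Q_\la(\tilde J\psi)&=H_\la(K_N'\psi)+O(\rho^N)\|\psi\|^2.\label{down}
\end{align}

\emph{Upper bound.} Let $\psi$ run over the span of the first $n$ eigenfunctions of $H_\la$. It is concentrated, and $\|\tilde JK_N\psi\|=(1+O(\rho))\|\psi\|$. By \eqref{up}, $\la_n(Q_\la)\le C\rho^N$.

\emph{Lower bound.} Suppose that $\la_n(Q_\la)\le-\rho^{N-1}$. Let $u\neq0$ be in the span of the first $n$ eigenfunctions of $Q_\la$, and put $\psi=\langle u,u_0\rangle_\tau$. Lemma \ref{coercive} gives $\|\Pi^\perp u\|^2\le C\rho^3\|u\|^2$, so $\|u\|/2\le\|\psi\|\le\|u\|$. Since $\Pi$ commutes with $P$ and $\eps$, the function $\psi$ is concentrated.

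Write $u=\tilde J\psi+r$. By \eqref{quasi}, we have $\|r\|\le C\|\psi\|$ and $\|\Pi r\|\le C\rho^N\|\psi\|$. Consequently
\[
Q_\la(\tilde J\psi,r)=\langle u_0F_N\psi,\Pi r\rangle+O(\rho^N)\|\psi\|^2=O(\rho^N)\|\psi\|^2 .
\]
Lemma \ref{coercive} also gives
\[
Q_\la(r)\ge c\|\Pi^\perp r\|^2-C\rho^3\|r\|^2\ge-C\|\Pi r\|^2 .
\]
Combining these estimates with \eqref{down}, we find
\[
H_\la(K_N'\psi)\le Q_\la(u)+C\rho^N\|\psi\|^2<0
\]
for small $h$. The form $H_\la$ is then negative definite on a space of dimension $n$, which contradicts $\la_n(H_\la)=0$.
\end{proof}

\section{Study of the Hill operator}\label{hill}

\subsection{Dependence on the flux}
The following bound, which is uniform in the potential, is a classical property of Hill's equation. We include a proof.

\begin{lem}\label{flux}
Let $A$ and $V$ be smooth real functions on a circle of length $L$. The $n$-th eigenvalue $e_n$ of $(D_s-A)^2+V$ depends on $A$ only through $\theta=\int A\,ds$ modulo $2\pi$, and
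\[
|e_n(\theta)-e_n(\theta')|\le2\pi(n+1)L^{-2}|\theta-\theta'| .
\]
\end{lem}
\begin{proof}
After a change of gauge, a normalized eigenfunction is a solution of $-f''+Vf=e_nf$ with $f(s+L)=e^{-i\theta}f(s)$. Let $\theta\notin\pi\mathbb Z$. Then $f$ and $\bar f$ are independent solutions with distinct multipliers, so $e_n$ is simple. Their Wronskian does not vanish, so $f=re^{i\phi}$ with $r>0$, and $j=r^2\phi'$ is a non-zero constant. The Feynman--Hellmann formula gives $|e_n'(\theta)|=2|j|$.

Suppose that $|\phi(L)-\phi(0)|\ge(n+1)\pi$. The real solution $r\sin(\phi-\phi(0))$ then has $n+1$ nodal intervals in $[0,L]$. Its restrictions to these intervals are test functions showing that $e_{n+1}\le e_n$, which contradicts simplicity. Hence
\[
(n+1)\pi>|j|\int_0^Lr^{-2}ds\ge|j|L^2 ,
\]
by the Cauchy--Schwarz inequality. Since $e_n$ is continuous in $\theta$, the lemma follows.
\end{proof}

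\subsection{Return to the Euclidean arclength}
We put $g=\dr_s\beta/(4\beta)$ and define
\[
R=\beta W_2+\nu h^2(g^2-\dr_sg).
\]
We have $dy=\beta^{1/2}ds$ and $P-m=h\beta^{-1/2}\big(D_s-BA_\parallel-(B\beta)^{1/2}(\xi_0+m)\big)$. An integration by parts gives
\[
BH_\la(\beta^{1/4}\varphi)=\langle(G_B(\la)-\la)\varphi,\varphi\rangle_{L^2(ds)} .
\]
Therefore $\la_n(H_\la)=0$ if and only if $\la_n(G_B(\la))=\la$.

\begin{prop}\label{contraction}
We have $\la_n(S_B)=\Theta_0b'B+O(B^{1/2})$. On the window \eqref{window}, the function $\la\mapsto\la_n(G_B(\la))$ equals $\la_n(S_B)+O(1)$ and is Lipschitz with constant $O(h)$.
\end{prop}
\begin{proof}
By \eqref{borel} and the smoothness of $W_2$,
\begin{equation}\label{Rbounds}
|BR|\le\tfrac14\Theta_0Bv+Ch^{-1},\quad|BR|\le C(Bv^2+1),\quad|\dr_\la(BR)|\le C(v+h).
\end{equation}
Consider $\nu(D_s-A)^2+V$, where $A$ is arbitrary and $V$ is the potential of $S_B$ or of $G_B(\la)$. We have
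\[
V\ge\Theta_0b'B+cBv-Ch^{-1}.
\]
On an arc of length $h^{1/2}$ around a point of $\cM$, we have $V\le\Theta_0b'B+Ch^{-1}$, and $A$ can be gauged away. The first $n$ eigenvalues are thus $\Theta_0b'B+O(h^{-1})$.

Let $\varphi$ be a corresponding normalized eigenfunction. Testing its equation against $\varphi$ gives $\int v|\varphi|^2\le Ch$. Testing against $v\varphi$ and taking real parts gives
\[
cB\int v^2|\varphi|^2\le Ch^{-1}\int v|\varphi|^2+\frac\nu2\int v''|\varphi|^2\le C .
\]
Both bounds extend to unit vectors in the span of the first $n$ eigenfunctions.

By \eqref{Rbounds} and the min-max principle, at fixed $A$, adding $BR$ to the potential moves the $n$-th eigenvalue by $O(1)$. Similarly, replacing $\la$ by $\la'$ in $BR$ moves it by $O(h)|\la-\la'|$.

It remains to vary $A$, using Lemma \ref{flux} on each component of $\dr\Om$. Removing the magnetic potential of $G_B(\la)$ moves the eigenvalue by $O(1)$, since fluxes count modulo $2\pi$. Finally, the derivative of each flux with respect to $\la$ is $O(h)$.
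\end{proof}

\begin{proof}[Proof of Theorems \ref{allorders} and \ref{main}]
Choose $M$ so large that the window \eqref{window} contains the interval $|\la-\la_n(S_B)|\le B^{1/2}$. By Proposition \ref{contraction}, $\la\mapsto\la_n(G_B(\la))$ is a contraction of the window. Its fixed point is $\Lambda_n(B)=\la_n(S_B)+O(1)$.

Proposition \ref{comparison} gives $\la_j^\Sigma(B)=\Lambda_j(B)+O(h^\infty)$ for $j\le n$. In particular $\la_n^\Sigma(B)/B\to\Theta_0b'<b'$, so Proposition \ref{decouple} applies. With Lemma \ref{interior}, this proves Theorem \ref{allorders}.

If $b=b'$, then $\la_1^D(B)\geq bB>\Lambda_n(B)$ for large $B$. If $b<b'$, the first $n$ Dirichlet eigenvalues are all $bB+O(1)$. In both cases Theorem \ref{main} follows.
\end{proof}

\section{Explicit expansions}\label{explicit}

\subsection{The second term}
\begin{proof}[Proof of Theorem \ref{twoterm}]
By Theorem \ref{main}, it suffices to show that
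\begin{equation}\label{Stwo}
\la_n(S_B)=\Theta_0b'B+\Theta^{(n)}B^{1/2}+o(B^{1/2}).
\end{equation}
Let $\eta>0$. Each $x\in\cM$ is the center $s=0$ of an open arc on which
\[
|U-U(x)|\le\eta,\qquad(\omega(x)-\eta)_+^2s^2\le\nu\Theta_0v\le(\omega(x)+\eta)^2s^2 .
\]
For any $\omega\geq0$, the min-max values of $-\nu\dr_s^2+B\omega^2s^2/\nu$ on $\R$ are $(2j-1)\omega B^{1/2}$.

Cover $\cM$ by finitely many of these arcs, with distinct centers. Complete the cover of $\dr\Om$ by an open set on which $v\ge c$. A subordinate quadratic partition of unity does not depend on $B$, so its IMS error is $O(1)$. Comparison with the direct sum of the lower oscillators gives
\[
\la_n(S_B)\ge\Theta_0b'B+(\Theta^{(n)}-2n\eta)B^{1/2}-C_\eta .
\]
For the converse, choose $n$ pairs $(x_i,j_i)$ that realize $\Theta^{(n)}$ up to $\eta$. We may assume that $j_i\le n$. As test functions, take the corresponding Hermite functions of the upper oscillators, cut off to disjoint arcs around the distinct points $x_i$. This gives
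\[
\la_n(S_B)\le\Theta_0b'B+(\Theta^{(n)}+(2n+1)\eta)B^{1/2}+C_\eta .
\]
Letting $\eta\to0$ proves \eqref{Stwo}.
\end{proof}

\subsection{Wells of finite order}
We use a standard fact of one-dimensional perturbation theory; see \cite{Si} for the method. Consider the Dirichlet realization of $-\nu\dr_x^2+V(x,\eta)$ on an interval whose endpoints go to $\pm\infty$ like a power of $1/\eta$. Assume that, with polynomials $V_j$ and for all $N$,
\begin{equation}\label{RS}
V\ge c|x|-C,\qquad V=\sum_{j<N}\eta^jV_j(x)+O\big(\eta^N(1+|x|)^{C_N}\big).
\end{equation}
Then each eigenvalue has a complete expansion in powers of $\eta$. Indeed, the eigenvalues converge to those of $-\nu\dr_x^2+V_0$, which are simple. The Rayleigh--Schr\"odinger series has Schwartz coefficients and provides quasimodes of every order.

\begin{proof}[Proof of Theorem \ref{complete}(1)]
Write $\la=\Theta_0b'B+z/h$ and $\eta=h^{1/q}$, where $q$ is chosen below. By Proposition \ref{contraction}, each iteration of $\la\mapsto\la_n(G_B(\la))$ reduces the distance to $\Lambda_n(B)$ by a factor $O(h)$. It is therefore enough to prove the following claim: if $z$ is a polynomial in $\eta$, then $h(\la_n(G_B(\la))-\Theta_0b'B)$ has a complete expansion in powers of $\eta$. One then starts from $z=0$, truncates the expansion, and iterates. The first two terms are identified by Theorem \ref{twoterm}.

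Since $\beta\eps=\Theta_0v-hz$, and $R$ vanishes to second order at $\eps=h=0$, the potential of $G_B(\la)$ is
\[
\Theta_0b'B+h^{-2}v\,(\Theta_0+vr_1+hr_2)-h^{-1}U+r_3,
\]
with $r_1,r_2,r_3$ smooth in $(s,\eta)$.

We call wells the zeros of $v$, or the maxima of $U$ if $v\equiv0$. There are finitely many. Outside fixed small arcs around them, the potential exceeds the $n$-th eigenvalue by $c/h$; this follows from \eqref{Rbounds}, \eqref{Stwo} and Proposition \ref{contraction}. As in Proposition \ref{decouple}, nested cutoffs reduce the problem, modulo $O(h^\infty)$, to the direct sum of the Dirichlet problems on such arcs. There the magnetic potential can be gauged away. The $n$-th smallest of finitely many functions with complete expansions also has one. So we may treat a single arc, centered at a well $s=0$.

Subtract $\Theta_0b'B-U(0)/h$ from the potential, and write
\[
\Theta_0v=c_0s^{2k}+\cdots,\qquad U-U(0)=c_1s^p+\cdots,\qquad c_0>0,\quad c_1\ne0 .
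\]
We set $k=\infty$ if $v\equiv0$, and $p=\infty$ if $U-U(0)$ is flat. We take for $q$ a common multiple of the finite numbers among $k+1$, $p+2$ and, when $p<k-1$, $2(2k-p)$, over all wells.

\emph{Case 1: $p\ge k-1$.} Put $s=\ell x$ with $\ell=h^{1/(k+1)}$, and multiply the operator by $\ell^2$. Then \eqref{RS} holds, with $V_0=c_0x^{2k}-c_1x^p$ if $p=k-1$ and $V_0=c_0x^{2k}$ otherwise.

\emph{Case 2: $p<k-1$, $p$ even and $c_1<0$.} This includes the case $v\equiv0$. Use the same scaling with $\ell=h^{1/(p+2)}$. The term containing $v$ is non-negative and carries the factor $\ell^{2(k-1-p)}$. Thus \eqref{RS} holds with $V_0=|c_1|x^p$.

\emph{Case 3: $p<k-1$ and $c_1s^p$ takes positive values.} Put $s=dX$ with $d=h^{1/(2k-p)}$, and multiply the operator by $h^2d^{-2k}$. It becomes
\[
-\nu\,d^{2(k-1-p)}\dr_X^2+f(X,\eta),\qquad f(X,0)=c_0X^{2k}-c_1X^p,
\]
where $f$ is smooth and $f\ge cX^{2k}-C$. The function $f(\cdot,0)$ has one or two global minima. They are non-zero and non-degenerate, and the minimal value is negative. They persist as local minima $X_\pm(\eta)$ of $f(\cdot,\eta)$, depending smoothly on $\eta$.

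As above, we localize to fixed neighborhoods of these points. We set $X=X_\pm+d^{(k-1-p)/2}x$, subtract $f(X_\pm,\eta)$, and divide by $d^{k-1-p}$. Then \eqref{RS} holds, with $V_0$ a positive multiple of $x^2$.
\end{proof}

\subsection{Optimality of the remainder}
Since $\Theta_0\xi_0-C_1/2<0$, the function $U$ can be prescribed freely through $\dr_\n\beta$. Given smooth functions $v\ge0$ and $U$ on $\dr\Om$, we can thus find a field with boundary value $1+v$, with this $U$, and with $b>\Theta_0$. It suffices to take $\beta=1$ outside a thin collar.

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Increasing $r$, we may assume that it is continuous and decreasing, with $r\ge B^{-1/8}$. Choose a smooth $v\ge0$ that vanishes only at $s=0$, and is so flat there that $v\le1/B$ on $|s|\le3r(B)$ for large $B$. Choose $U(s)=s$ near $0$. Then $\Theta^{(1)}=0$. A test function supported in $[2r,3r]$ gives
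\[
\la_1(S_B)\le\Theta_0B-2rB^{1/2}+Cr^{-2}.
\]
Since $r^{-2}=o(rB^{1/2})$, Theorem \ref{main} gives the claim.

(2) This is Case 3 above with $p=1$. There $h^{-2}d^{2k}=B^{(k-1)/(2k-1)}$, and the constant is $c=-\min f(\cdot,0)$.
\end{proof}

\subsection{Constant magnetic curvature}
\begin{proof}[Proof of Theorem \ref{complete}(2)]
Here $\Lambda_n(B)=\Theta_0b'B-U/h+O(1)$. At $\la=\Lambda_n(B)$ we therefore have $\eps=hU/b'+O(h^2)$. Taylor's formula gives
\[
BR=V(s)+O(h),\qquad B^{1/2}m=m_1(s)+O(h),
\]
where $V$ and $m_1$ do not depend on $B$ or $n$. By Stokes' formula, the flux of $G_B(\la)$ is
\[
B\int_\Om\beta+\xi_0|\dr\Om|(b'B)^{1/2}+\theta_0+O(h),\qquad\theta_0=b'^{1/2}\int_{\dr\Om}m_1\,ds .
\]
The result follows from Lemma \ref{flux} and Theorem \ref{allorders}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nodia}]
Choose $\beta$ with $\beta=1$ and $U=0$ on $\dr\Om$, and with $b>\Theta_0$. By Floquet theory, $\Delta=e_1(\pi)-e_1(0)>0$. Adding to $\beta$ a non-negative function with compact support in $\Om$ does not change $\Delta$. We can thus arrange that $\Phi=\int_\Om\beta>\pi\Theta_0/\Delta$.

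There are arbitrarily large $B_1<B_2$ at which the argument of $e_1$ in Theorem \ref{complete}(2) equals $(2j-1)\pi$ and $2j\pi$. As $j\to\infty$, we have $B_2-B_1\to\pi/\Phi$. Hence
\[
\la_1(B_2)-\la_1(B_1)\to\pi\Theta_0/\Phi-\Delta<0 .
\]
Since $\la_1(B)\to+\infty$, the function $\la_1$ is not eventually monotone.
\end{proof}

\section{Application to the third critical field}\label{GL}

Let $\Om$ be simply connected, and consider the Ginzburg--Landau energy
\[
\int_\Om\Big(|(i\nabla+\varkappa\sigma\mathbf a)\psi|^2-\varkappa^2|\psi|^2+\frac{\varkappa^2}2|\psi|^4+(\varkappa\sigma)^2|\nabla\times\mathbf a-\beta|^2\Big)dx .
\]
Let $\overline H_{C_3}(\varkappa)$ be the infimum of the $\sigma_0$ such that, for all $\sigma>\sigma_0$, the normal state $(0,\A)$ is the only minimizer up to gauge. We use a theorem of Fournais and Helffer \cite{FH10}, in the form quoted in \cite[Theorem 6.1]{R09}: if $0<\Theta_0b'<b$ and $\varkappa$ is large, then
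\[
\overline H_{C_3}(\varkappa)=\sup\{\sigma>0:\la_1(\varkappa\sigma)<\varkappa^2\}.
\]

\begin{theo}
Assume that $0<\Theta_0b'<b$. For large $\varkappa$, let $B_\varkappa$ be the solution of $\la_1(S_B)=\varkappa^2$. Then
\[
\overline H_{C_3}(\varkappa)=\frac{B_\varkappa}{\varkappa}+O(\varkappa^{-1})
=\frac{\varkappa}{\Theta_0b'}-\frac{\Theta^{(1)}}{(\Theta_0b')^{3/2}}+o(1).
\]
\end{theo}
\begin{proof}
For large $B$, the Feynman--Hellmann formula shows that $\la_1(S_B)$ increases at a rate at least $\Theta_0b'/2$. Hence $B_\varkappa$ is well defined. By continuity, $B=\varkappa\overline H_{C_3}(\varkappa)$ satisfies $\la_1(B)=\varkappa^2$. Theorem \ref{main} then gives $B=B_\varkappa+O(1)$. The second equality follows by inverting \eqref{Stwo}.
\end{proof}

\end{document}
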